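\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[unicode=true]{hyperref}
\hypersetup{colorlinks=true,urlcolor=black,citecolor=blue,linkcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\wt}{\widetilde}

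\begin{document}

\title[Hopf-Galois structures and semisimple Galois groups]{Hopf-Galois structures on finite extensions \\ with semisimple Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a finite Galois extension whose group $G$ is perfect with $G/Z(G)\simeq T^n$ for a non-abelian simple group $T$. Tsang showed that $L/K$ has just two Hopf-Galois structures when $n=1$. We describe the structure of the possible types for every $n$, and we count the Hopf-Galois structures when $n$ is at most the minimal permutation degree of $T$. For $G=T^n$, the types are exactly the groups $T^a\rtimes T^b$ with $a+b=n$. We also prove that a Galois group with a quasisimple subnormal subgroup never admits a solvable type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a Galois extension $L/K$ of fields whose Galois group $G$ is finite. Greither and Pareigis \cite{GP} attached to every Hopf-Galois structure on $L/K$ a group of order $|G|$, called its \emph{type}. Given a group $N$ of this order, write $e(G,N)$ for the number of Hopf-Galois structures whose type is isomorphic to $N$. Let $\lambda$ and $\rho$ denote the left and right regular representations of $N$, and let $\Hol(N)=\rho(N)\rtimes\Aut(N)$ be its holomorph. Byott \cite{By96} showed that
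\begin{equation}\label{formula}
e(G,N)=\frac{|\Aut(G)|}{|\Aut(N)|}\cdot\#\{\mbox{regular subgroups of $\Hol(N)$ isomorphic to $G$}\}.
\end{equation}
This number is non-zero exactly when some skew brace has additive group $N$ and multiplicative group $G$; see \cite{SV}.

All groups below are finite, and $T$ is a non-abelian simple group. A group is \emph{quasisimple} if it is perfect and is simple modulo its center. Extending the results of \cite{CC,By04} on simple groups, Tsang \cite{TsHG,TsQS} proved:

\begin{thm}\label{old1}
If $G$ is quasisimple, then $e(G,G)=2$, and $e(G,N)=0$ whenever $N\not\simeq G$.
\end{thm}

For direct powers, she counted the structures of one type in \cite[Theorem 1.1]{TsCS}:

\begin{thm}\label{old2}
We have $e(T^n,T^n)=2^n(n|\Aut(T)|+1)^{n-1}$ for all $n\geq1$.
\end{thm}

The question of which other types occur for $T^n$ was left open in \cite{TsQS}. The closest later results that we know are due to Damele. He showed that $N$ cannot be supersolvable when $G$ is a direct product of two non-abelian simple groups \cite{Da1}, and then that $[N,N]$ cannot be nilpotent when $G$ is insolvable \cite{Da2}.

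A \emph{component} of a group $\Gamma$ is a quasisimple subnormal subgroup, and $E(\Gamma)$ denotes the product of all the components. We call $\Gamma$ \emph{semisimple} if $\Gamma=E(\Gamma)$. We call it \emph{$T$-semisimple of length $n$} if it is perfect and $\Gamma/Z(\Gamma)\simeq T^n$, where $n\geq0$. Let $\mu(T)$ be the least index of a proper subgroup of $T$. Our main result is the following; Theorem~\ref{old1} is its case $n=1$.

\begin{thm}\label{thmA}
Let $G$ be $T$-semisimple of length $n\geq1$.
\begin{enumerate}[(a)]
\item If $e(G,N)\neq0$, then $N=E(N)B$ for a subgroup $B$, where $E(N)$ and $B$ are $T$-semisimple and their lengths add up to $n$.
\item Every regular subgroup of $\Hol(N)$ isomorphic to $G$ lies in $\lambda(N)\rho(N)$.
\item Whatever $Z(G)$ is, the extension $L/K$ has exactly
\[2^n(n|\Aut(T)|+1)^{n-1}\]
Hopf-Galois structures of semisimple type. If $n\leq\mu(T)$, then it has no others.
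\end{enumerate}
\end{thm}

For direct powers we obtain a complete list of the types.

\begin{thm}\label{thmB}
Let $Q$ be a quasisimple group such that every automorphism of $T=Q/Z(Q)$ lifts to $Q$. Then
\[e(Q^n,N)\neq0\iff N\simeq Q^a\rtimes Q^b\mbox{ for some $a,b\geq0$ with $a+b=n$},\]
where the action is arbitrary. Moreover, we have $e(Q^n,N)=0$ for all $N\not\simeq Q^n$ if and only if $n\leq\mu(T)$.
\end{thm}

The hypothesis holds if $Q$ is simple, if $Q$ is the universal cover of $T$, or if the Schur multiplier of $T$ is cyclic. Taking $Q=T$ answers the question from \cite{TsQS}. For instance, $A_5^n$ admits only the type $A_5^n$ when $n\leq5$, while $A_5^6$ also admits the type $A_5\wr A_5$.

One would like to extend Theorem~\ref{thmA}(a),(b) to all semisimple groups. We show that this is impossible, since $N$ need not even be perfect. However, $\PSL_2(7)$ is the only obstruction to perfectness, and $N$ is never solvable.

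\begin{thm}\label{thmC}
Let $G$ and $N$ be any groups with $e(G,N)\neq0$.
\begin{enumerate}[(a)]
\item If $N$ is solvable, then $G$ has no component.
\item If $G$ is semisimple and has no quotient $\PSL_2(7)$, then $N$ is perfect.
\end{enumerate}
On the other hand, for $N=(\bZ/2\bZ)^3\times A_{21}$, the group $\Hol(N)$ has a regular subgroup isomorphic to $\PSL_2(7)\times A_{20}$ which is not contained in $\lambda(N)\rho(N)$.
\end{thm}

Byott had conjectured that $G$ is solvable whenever $N$ is; see \cite{By15,By24}. This was disproved by Di Matteo, Ferrara, and Trombetti \cite{DFT}. Part (a) shows that no counterexample has a component, and it replaces ``supersolvable'' by ``solvable'' in the result of \cite{Da1}.

We do not obtain a formula for the total number of Hopf-Galois structures when $n>\mu(T)$, and a full list of types is given only for the groups in Theorem~\ref{thmB}. Our proofs rely on the classification of finite simple groups (CFSG). They use neither Theorem~\ref{old1} nor any machine computation.

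\section{Crossed homomorphisms}\label{sec crossed}

In this section, let $G$ and $N$ be groups of equal order. By \cite[Proposition 2.1]{TsHG}, the regular embeddings of $G$ into $\Hol(N)$ are the maps $\sigma\mapsto\rho(\fg(\sigma))\ff(\sigma)$, where $\ff\in\Hom(G,\Aut(N))$ and $\fg:G\to N$ is a bijection satisfying
\[\fg(\sigma\tau)=\fg(\sigma)\cdot\ff(\sigma)(\fg(\tau))\mbox{ for all }\sigma,\tau\in G.\]
By (\ref{formula}), there are $e(G,N)|\Aut(N)|$ such pairs $(\ff,\fg)$. Fix one of them. Following \cite{CC,TsQS}, define a second homomorphism
\[\fh:G\longrightarrow\Aut(N);\quad\fh(\sigma)=\conj(\fg(\sigma))\ff(\sigma),\]
where $\conj(x)=\lambda(x)\rho(x)$. Because $\fg$ is onto, we have
\begin{equation}\label{Delta}
\Delta:=\Inn(N)\ff(G)=\Inn(N)\fh(G)=\fh(G)\ff(G).
\end{equation}
We let $G$ act on the set $N$ by
\[\sigma*x=\fg(\sigma)\cdot\ff(\sigma)(x).\]
This action is regular since $\sigma*\fg(\tau)=\fg(\sigma\tau)$.

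Call a subgroup of $N$ \emph{admissible} if it is $\Delta$-invariant. Such subgroups are normal, and they include the characteristic ones. A \emph{chief series} of $N$ will mean a maximal chain of admissible subgroups, and \emph{chief factors} are understood accordingly. The next statement is immediate from the definitions; the idea goes back to \cite{By04}.

\begin{prop}\label{action}
Let $M'\leq M$ be admissible, and put $G_M=\fg^{-1}(M)$.
\begin{enumerate}[(a)]
\item The group $G$ acts transitively on $N/M$ via $*$, and the identity has stabilizer $G_M$.
\item The group $G_M$ acts transitively on $M/M'$ via $*$, and the identity has stabilizer $G_{M'}$. This action is affine when $M/M'$ is elementary abelian.
\item If $H\leq G$ and $\ff(H)$ is trivial on $N/M$, then $\fg$ induces a homomorphism $H\to N/M$.
\end{enumerate}
\end{prop}

Recall that a normal subgroup of a transitive group has orbits of equal length. Hence the orbit lengths of a subnormal subgroup divide the degree.

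\section{Semisimple groups}

Let $\wt T$ be the universal cover of $T$, and let $\fm(T)=|Z(\wt T)|$ be the order of the Schur multiplier. We shall use the following standard facts freely; see \cite[Sections 31 and 33]{As} for components and covers.
\begin{itemize}
\item A $T$-semisimple group of length $n$ has the form $\wt T^n/W$ with $W$ central. Each of its normal subgroups is a product of components and a central subgroup, and each of its quotients is $T$-semisimple.
\item If the Sylow $r$-subgroups of $T$ are cyclic or trivial, then $r\nmid\fm(T)$.
\item Homomorphisms from $\wt T^n$ lift uniquely through central extensions.
\item A component commutes with every subnormal subgroup not containing it. The product of $E(\Gamma)$ and the Fitting subgroup of $\Gamma$ contains its own centralizer.
\item If $B$ is perfect and $[[C,B],B]=1$, then $[C,B]=1$. In particular, an automorphism of a perfect group which is trivial modulo the center is trivial.
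\item The automorphisms acting trivially on all factors of a normal series form a nilpotent group, which is abelian if the series has length two.
\end{itemize}

Write $t(\Gamma)$ for the number of composition factors of $\Gamma$ isomorphic to $T$. In the next two lemmas, $G$ is $T$-semisimple of length $n$, and $\pi_1,\dots,\pi_n:G\to T$ are the coordinates of the map $G\to G/Z(G)\simeq T^n$.

\begin{lem}\label{subgroups}
Every $H\leq G$ has a largest $T$-semisimple subgroup $H^*$. It has length $t(H)$, and its components $Q$ are normal in $H$. The sets $I_Q=\{i:\pi_i(Q)\neq1\}$ form a partition of $\{i:\pi_i(H)=T\}$. For $i,j\in I_Q$, we have $\pi_i(Q)=T$, and $\pi_i|_H$ and $\pi_j|_H$ differ by an automorphism of $T$.
\end{lem}

\begin{proof}
Put $I=\{i:\pi_i(H)=T\}$. The image of $H$ in $T^I$ is subdirect, so it is a direct product of full diagonal subgroups, one for each block of a partition of $I$. The image of $H$ in the other coordinates has composition factors of order less than $|T|$. By Goursat's lemma, the image of $H$ in $T^n$ is the direct product of these two groups. Take $H^*$ to be the derived subgroup of the preimage in $H$ of the first of them. Since $H/H^*$ has no section isomorphic to $T$, all of the claims follow.
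\end{proof}

In particular, $t(H)\leq n$. Applying this inside $H^*$ gives $t(H')\leq t(H)$ for all $H'\leq H$.

For a prime $p$, let $d_p(T)$ be the least dimension of a non-trivial representation of $\wt T$ over $\bF_p$.

\begin{lem}\label{dimension}
If $c$ components of $G$ act non-trivially on an $\bF_pG$-module $V$, then $\dim V\geq c\cdot d_p(T)$.
\end{lem}

\begin{proof}
Each of these components is non-trivial on some composition factor, so we may assume that $V$ is irreducible and $c\geq1$. Let $Q$ be one of them. Then $V|_Q\simeq U^j$ with $U$ irreducible and non-trivial. The other $c-1$ components act non-trivially on $\Hom_Q(U,V)$, which has dimension $j$ over the field $\End_Q(U)$. Over an algebraic closure, a composition factor on which $s$ components act non-trivially is a tensor product of dimension at least $2^s\geq2s$. Thus $j\geq\max\{1,2(c-1)\}\geq c$.
\end{proof}

As in \cite{BC}, a pair $(u,v)$ of endomorphisms of a group is \emph{fixed point free} if $u(\sigma)=v(\sigma)$ only for $\sigma=1$. Equivalently, the map $\sigma\mapsto u(\sigma)v(\sigma)^{-1}$ is bijective. Observe that each coordinate of a homomorphism $\wt T^n\to\wt T^m$ is either trivial, or a projection followed by an automorphism of $\wt T$.

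\begin{lem}\label{tree}
A fixed point free pair of endomorphisms of $T^n$ lifts to a fixed point free pair of endomorphisms of $\wt T^n$.
\end{lem}

\begin{proof}
Let $(u,v)$ be the pair. Form a graph on $\{0,1,\dots,n\}$ whose $i$th edge joins the indices of the factors on which the $i$th coordinates of $u$ and $v$ depend, using $0$ for a trivial coordinate. Tsang showed in \cite[Section 2]{TsCS} that this graph is a tree. If the lifts agree at $\sigma\in\wt T^n$, then moving along the tree away from $0$, we find that every coordinate of $\sigma$ is trivial.
\end{proof}

\section{Consequences of CFSG}

In this section, $S$ and $T$ are non-abelian simple groups.

\begin{lem}\label{Out}
The group $\Out(S)$ is solvable and has order less than $|S|$. Every automorphism of $S$ fixes a non-identity element.
\end{lem}

\begin{proof}
See \cite[Theorems 1.46 and 1.48]{Go}, and \cite[Section 7]{GMP} for the order.
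\end{proof}

\begin{lem}\label{multiplier}
If $p^e$ is the $p$-part of $\fm(T)$, then $4d_p(T)\geq5e$.
\end{lem}

\begin{proof}
Put $d=d_p(T)\geq2$. If $d=2$, then Dickson's theorem gives $T\simeq A_5$ or $\PSL_2(p)$, so $\fm(T)=2$. This settles the case $e\leq2$.

For $e\geq3$, there are two possibilities by \cite[Theorem 5.1.4]{KL}. The first is $T\simeq\PSL_3(4)$ with $p^e=2^4$. Then $d\geq5$, because $T$ has the same order as $\GL_4(2)$ without being isomorphic to it. The second is $T\simeq\PSL_k(q)$ or $\PSU_k(q)$, where $p^e$ divides $\gcd(k,q-1)$ or $\gcd(k,q+1)$, respectively. Then $k\geq\max\{8,2e\}$ and $q\geq p^{e/2}$. From $p^{d^2}>|T|>q^{k(k-1)/2}$, we get $d^2>3e^2$.
\end{proof}

\begin{lem}\label{full}
Suppose that $S=BC$ for proper $T$-semisimple subgroups $B$ and $C$. Then $B\simeq C\simeq T$, and $S\simeq\widehat T$ appears in the table below.
\[\begin{array}{c|c|c}
T&\widehat T&[\widehat T:T]\\\hline
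A_5&A_6&6\\
M_{11}&M_{12}&12\\
\Omega_7(q)&\mathrm{P}\Omega_8^+(q)&q^3(q^4-1)/\gcd(2,q-1)
\end{array}\]
Here $\Omega_7(q)\simeq\mathrm{Sp}_6(q)$ when $q$ is even.
\end{lem}

\begin{proof}
The orders of $B$, $C$, and $S$ all have the same prime divisors as $|T|$. Factorizations of a simple group by two proper subgroups whose orders are divisible by every prime dividing $|S|$ were listed by Baddeley and Praeger \cite[Theorem 1.1]{BP}; the list is reproduced in \cite[Section 4]{BPS}. They occur only for $A_6$, $M_{12}$, $\mathrm{P}\Omega_8^+(q)$, and $\mathrm{Sp}_4(2^f)$. The entries in which both factors are perfect, with the same non-abelian composition factors, are those displayed.
\end{proof}

We next extend this to powers of $S$. Orbit counts of a similar kind appear in \cite[Section 3]{TsCS}.

\begin{prop}\label{monolith}
Let $X=S^k$ and $X\leq D\leq\Aut(X)$, where $D$ permutes the $k$ factors transitively. Suppose that $D=BC$ with $B$ and $C$ both $T$-semisimple. Then $B$ or $C$ lies in $X$. Moreover, either $S\simeq T$, or $k=1$ and $S\simeq\widehat T$.
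\end{prop}

\begin{proof}
The group $D$ is perfect. If $k=1$, then $D=S$ by Lemma~\ref{Out}, and Lemma~\ref{full} gives the claim. So let $k\geq2$. Non-trivial orbits of a perfect group have length at least $5$, so $k\geq5$.

Write $B_0,C_0,D_0$ for the kernels of $B,C,D$ on the set of factors, and $\overline B,\overline C,\overline D$ for their images in $S_k$. Let $o_B$ and $o_C$ be the numbers of orbits of $\overline B$ and $\overline C$. The product of the components of $B$ outside $B_0$ centralizes $B_0$ and has the same orbits as $B$. Hence an element of $B_0\leq\Aut(S)^k$ is determined by one coordinate from each orbit. The same holds for $C$.

Assume that $\overline B$ and $\overline C$ are both non-trivial, say with $o_C\leq o_B$. Let $m\geq5$ be the number of points moved by $\overline B$. Then
\begin{equation}\label{orbits}
o_B\leq k-4m/5\quad\mbox{and}\quad o_C\leq m/5.
\end{equation}
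Only the second inequality with $o_C\geq2$ needs comment. Each $\overline B$-orbit meets each $\overline C$-orbit because $\overline B\,\overline C$ is transitive. So in that case neither group has a fixed point, and $m=k$.

Now $|D|=|X||D_0/X||\overline D|$ divides
\[|B||C|=|B\cap X|\,|B_0X/X|\,|\overline B|\,|C_0|\,|\overline C|.\]
Since $B_0X/X\leq D_0/X$ and $\overline C\leq\overline D$, it follows that
\[|S|^k\mbox{ divides }|S|^{o_B}\cdot m!\cdot|\Aut(S)|^{o_C}.\]
By Lemma~\ref{Out}, there is a prime $\ell$ whose exponents $x$ in $|S|$ and $y$ in $|\Out(S)|$ satisfy $y<x$. Its exponent in $m!$ is less than $m/(\ell-1)$. Using (\ref{orbits}), we obtain
\[2x+1\leq3x-y<5/(\ell-1).\]
This forces $\ell=2$ and $x=1$, which is impossible as $4$ divides $|S|$.

We may therefore assume that $\overline B=1$. Then $B\leq X$ by Lemma~\ref{Out}, and $\overline C$ is transitive. Also $X=(C\cap X)B$. As $C\cap X$ is centralized by a group transitive on the factors, it lies in a full diagonal subgroup of $X$, which we may take to be the standard one. Let $P_i$ be the $i$th projection of $B$. Then $S$ is transitive on $S/P_1\times\cdots\times S/P_k$.

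If some $P_i=S$, then $S\simeq T$. Otherwise $S=P_iP_j$ for $i\neq j$, so Lemma~\ref{full} yields $S\simeq\widehat T$ and $P_i\simeq T$ for all $i$. Then $[\widehat T:T]^5$ divides $|\widehat T|$. This is false: consider the prime $3$ in the first two rows of the table, and the prime dividing $q$ in the third.
\end{proof}

\begin{lem}\label{Guralnick}
Suppose that $T$ has a subgroup $H$ of index $p^a>1$, with $p$ prime. Then one of the following holds:
\begin{enumerate}[(a)]
\item $T\simeq A_{p^a}$ and $H\simeq A_{p^a-1}$;
\item $T\simeq\PSL_k(q)$, $p^a=(q^k-1)/(q-1)$, and $H$ is the stabilizer of a line or a hyperplane;
\item $(T,H)$ is $(\PSL_2(11),A_5)$, $(M_{11},M_{10})$, or $(M_{23},M_{22})$;
\item $T\simeq\PSU_4(2)$ and $H$ is a parabolic subgroup of index $27$.
\end{enumerate}
\end{lem}

\begin{proof}
This is \cite[Theorem 1]{Gu}.
\end{proof}

This lemma was first applied to Hopf-Galois structures in \cite{By04}. The special role of $\PSL_2(7)$ in the next result parallels \cite{By24}, which treats transitive groups with solvable stabilizers.

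\begin{prop}\label{affine}
Let a group $H$ act transitively by affine maps on a vector space $V$ over $\bF_p$. If a component $Q$ of $H$ acts non-trivially, then $Q/Z(Q)\simeq\PSL_2(7)$ and $p=2$.
\end{prop}

\begin{proof}
The orbits of $Q$ have $p$-power length. Take a composition series $V=V_0>V_1>\cdots$ for the linear action of $Q$. Let $i$ be minimal such that the affine action of $Q$ on $V/V_{i+1}$ is non-trivial. Then $Q$ preserves every fiber of $V/V_{i+1}\to V/V_i$, and is non-trivial on some fiber $\Omega$. This is an affine space over the irreducible module $U=V_i/V_{i+1}$, and the orbits of $Q$ on $\Omega$ again have $p$-power length. As $Q$ is perfect, $U$ is non-trivial.

The group $Q$ has no fixed point on $\Omega$. Indeed, such a point would be unique, giving $|\Omega|\equiv1\pmod p$. An element of $Z(Q)$ which is non-trivial on $U$ would, by Schur's lemma, fix a unique point of $\Omega$, and $Q$ would fix that point. So $Z(Q)$ acts by translations through $Q$-invariant vectors, that is, trivially. Hence $T=Q/Z(Q)$ acts on $\Omega$, and each orbit is described by Lemma~\ref{Guralnick}.

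For given $T$ and $p$, all actions in that lemma have the same degree $p^a$ and the same permutation character $\chi$. The fixed points of $x\in T$ on $\Omega$ form an affine subspace or the empty set, and their proportion is $\chi(x)/p^a$. Therefore every non-zero value of $\chi$ is a power of $p$.

In case (a), a $3$-cycle has $\chi=p^a-3$, which is not a power of $p$. In case (c), an involution has $\chi=3,3,7$, respectively. In case (d), an element of order $5$ has $\chi\equiv2\pmod5$, so $\chi\neq0,1,3,9,27$. In case (b) with $k\geq3$, a transvection has $\chi=(q^{k-1}-1)/(q-1)$, which exceeds $1$ and is prime to $p$. All of these cases are thus excluded.

This leaves $T\simeq\PSL_2(q)$ with $q+1=p^a$. A non-trivial diagonal element has $\chi=2$. So $p=2$, and the prime power $q=2^a-1$ is a prime. An element $x$ of order $q$ has $\chi(x)=1$, whence $C_U(x)$ has codimension $a$. Since $x$ is conjugate to $(q-1)/2$ of its powers, it has at least $(q-1)/2$ eigenvalues other than $1$ on $U$. Thus $2^{a-1}-1\leq a$, and $q=7$.
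\end{proof}

\section{Proof of Theorems~\ref{thmA} and~\ref{thmB}}

Let $G$ be $T$-semisimple of length $n\geq1$, suppose that $e(G,N)\neq0$, and keep the notation of Section~\ref{sec crossed}. For a group $\Gamma$, let $R(\Gamma)$ be its solvable radical, and let $Y(\Gamma)/R(\Gamma)$ be the socle of $\Gamma/R(\Gamma)$. The two main steps are as follows.

\begin{prop}\label{step1}
The group $N$ has exactly $n$ non-abelian composition factors, all isomorphic to $T$. For every admissible $M$, the order of $N/M$ divides $(|T|\fm(T))^{t(N/M)}$.
\end{prop}

\begin{prop}\label{step2}
For every admissible $M$, the group $\Gamma=N/M$ satisfies $Y(\Gamma)=E(\Gamma)R(\Gamma)$.
\end{prop}

\subsection{Composition factors}

Apply Proposition~\ref{monolith} to the action of $\Delta=\fh(G)\ff(G)$ on a non-abelian chief factor of $N$. We find that this factor is $\widehat T$ or a power of $T$, and that
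\begin{equation}\label{inner}
\mbox{$\ff(G)$ or $\fh(G)$ acts on it by inner automorphisms.}
\end{equation}
We first deal with $\PSL_2(7)$ and with the groups for which $\widehat T$ is defined.

\begin{lem}\label{special}
If $T$ is one of $\PSL_2(7)$, $A_5$, $M_{11}$, $\Omega_7(q)$, then $N$ has exactly $n$ non-abelian composition factors, all isomorphic to $T$.
\end{lem}

\begin{proof}
Let $r$ be $7$, $5$, $11$ in the first three cases. In the last, let $r$ be a prime modulo which $q$ has order $3$; it exists by Zsigmondy's theorem. The Sylow $r$-subgroups of $T$ are cyclic, say of order $r^s$; for $\Omega_7(q)$, one of them lies in a Singer subgroup of $\SL_3(q)$. Also $r\nmid[\widehat T:T]$. Hence $r$ divides neither $\fm(T)$ nor $\fm(\widehat T)$. A unipotent matrix of order $r^s$ has size greater than $r^{s-1}$, so $d_r(T)>s$.

Let $M$ be the largest normal subgroup of $N$ with no composition factor of order $r$. We claim that $\Gamma=N/M$ is trivial. By the choice of $M$, we have $O_{r'}(\Gamma)=1$, and also $E(\Gamma)=1$, since the center of a component would have order prime to $r$. Thus $P=O_r(\Gamma)$ contains its centralizer.

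Let $H$ be the kernel of the homomorphism $G\to\Aut(\Gamma)$ induced by $\ff$. Then $\fg$ induces a homomorphism $H\to\Gamma$. Its image $J$ has no composition factor of order $r$, so $J\cap P=1$. The group $G/H$ transitively permutes the $[\Gamma:J]$ orbits of $H$ on $\Gamma$. Hence $|P|$ divides $[G:H]$, and so $|P|\leq r^{sc}$, where $c$ is the number of components of $G$ outside $H$.

An automorphism of $\Gamma$ centralizing $P$ is trivial on $\Gamma/P$. So each of these $c$ components acts non-trivially on $P$ via $\ff$, and therefore also on $P/\Phi(P)$. Lemma~\ref{dimension} gives $c\cdot d_r(T)\leq sc$. Hence $c=0$ and $P=1$, which proves the claim.

Comparing the $r$-parts of $|N|$ and $|G|$, we see that $N$ has exactly $n$ non-abelian composition factors. If one of them were $\widehat T$, then $[\widehat T:T]$ would divide $|N|/|T|^n=|Z(G)|$, and so would divide $\fm(T)^n$. But $\fm(A_5)=2$ and $\fm(M_{11})=1$. Finally, $\fm(\Omega_7(q))$ divides $6$, whereas $q^2+1$ has a prime factor greater than $3$.
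\end{proof}

For every $T$, we now know that all non-abelian composition factors of $N$ are isomorphic to $T$.

\begin{lem}\label{descent}
Let $M'\leq M$ be admissible. Then $t(G_M)=t(M)$. If $M/M'$ has no abelian composition factor, then $G_M=G_M^*G_{M'}$.
\end{lem}

\begin{proof}
Call a subgroup of $T$ \emph{small} if it is abelian, or if it has odd order and $T\simeq\PSL_2(7)$. Then $T$ is not a product of two small subgroups. For two abelian subgroups this is It\^o's theorem. For $\PSL_2(7)$, note also that no small subgroup has order divisible by $8$. Call $H\leq G$ \emph{tame} if each $\pi_i(H)$ is small or equal to $T$.

Choose a chief series of $N$ through $M$ and $M'$. The stabilizers in Proposition~\ref{action} form a chain from $G$ down to $1$. We refine this chain and show inductively that its terms are tame, recording how $t$ changes from a term $H$ to the next term $H'$.

\emph{Abelian steps.} Suppose that $H$ acts transitively on an abelian chief factor, with stabilizer $H'$. If $H^*$ acts trivially, then $H^*\leq H'$, so $H'$ is tame and $t(H')=t(H)$. Otherwise, by Proposition~\ref{affine}, we have $T\simeq\PSL_2(7)$ and $[H:H']$ is a power of $2$. A proper subgroup of $T$ of $2$-power index has order $21$. So $H'$ is again tame, and $t(H')\leq t(H)$.

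\emph{Non-abelian steps.} Consider a chief factor $X=M_1/M_2\simeq T^k$. For $\sigma\in G_{M_1}$, the automorphisms $\ff(\sigma)$ and $\fh(\sigma)$ of $X$ differ by an inner one. By (\ref{inner}), both are inner. Hence $G_{M_1}$ acts on each coordinate of $X$ by
\[\sigma*x=u(\sigma)\,x\,v(\sigma)^{-1},\]
where $u,v:G_{M_1}\to T$ are the corresponding coordinates of $\fh$ and $\ff$. We pass from $G_{M_1}$ to $G_{M_2}$ in $k$ steps, fixing one coordinate at a time. In each step, $H$ is transitive on the coordinate in question, so
\[T=u(H)v(H)\quad\mbox{and}\quad H'=\{\sigma\in H:u(\sigma)=v(\sigma)\}.\]

The map $u$ extends to the normal subgroup of $G$ on which $\fh$ induces inner automorphisms of $X$. That subgroup is a product of components and a central subgroup. So either $u$ has abelian image, or it is some $\pi_i$ followed by an automorphism of $T$. The same holds for $v$. Since $H$ is tame, each of $u(H)$ and $v(H)$ is small or equal to $T$. By symmetry, we may assume that $u(H)=T$.

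Let $Q$ be the component of $H^*$ with $u(Q)=T$. If $v(Q)\neq1$, then $v=\gamma\circ u$ on $H$ for some $\gamma\in\Aut(T)$, by Lemma~\ref{subgroups}. Transitivity then makes $x\mapsto x\gamma(x)^{-1}$ a bijection of $T$, contrary to Lemma~\ref{Out}. So $v(Q)=1$, and we get
\[H=QH',\qquad Q\cap H'=Z(Q),\qquad t(H')=t(H)-1.\]
For $i\notin I_Q$, we have $\pi_i(H')=\pi_i(H)$. For $i\in I_Q$, the group $\pi_i(H')$ is the image of $u(H')=v(H')=v(H)$ under an automorphism of $T$. Thus $H'$ is tame.

There are $t(N)$ non-abelian steps, and each lowers $t$ by one. Abelian steps preserve $t$ when $T\not\simeq\PSL_2(7)$. They must also do so when $T\simeq\PSL_2(7)$, because then $t(N)=n=t(G)$ by Lemma~\ref{special}. Hence $t(G_M)$ equals the number of non-abelian steps below $G_M$, which is $t(M)$. The last claim follows since $H=H^*H'$ in every non-abelian step.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step1}]
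Taking $M=N$ in Lemma~\ref{descent} gives $t(N)=n$. For general $M$, choose one index from $I_Q$ for each component $Q$ of $G_M^*$. This gives $t(M)$ coordinates of $T^n$ onto whose product $G_M$ projects. Let $H$ be the product of the components of $G$ indexed by the other $t(N/M)$ coordinates. Then $G=HG_MZ(G)$, and so $G=HG_M$ because $G$ is perfect. Thus $H$ is transitive on $N/M$, and $|H|$ divides $(|T|\fm(T))^{t(N/M)}$.
\end{proof}

\subsection{Components}

\begin{proof}[Proof of Proposition~\ref{step2}]
Choose $M$ maximal such that the claim fails for $\Gamma=N/M$. Then $R(\Gamma)\neq1$. Let $V$ be a minimal non-trivial $\Delta$-invariant subgroup of $R(\Gamma)$; it is an elementary abelian $p$-group. Put $U/V=E(\Gamma/V)$. The choice of $M$ gives $Y(\Gamma)=UR(\Gamma)$. So $U/V$ is $T$-semisimple of length $a$, where $Y(\Gamma)/R(\Gamma)\simeq T^a$.

If $U$ centralized $V$, then $[U,U]$ would be semisimple and the claim would hold for $\Gamma$. So some component $U_1/V$ of $U/V$ does not centralize $V$. Let $U_2$ be the last term of the derived series of $U_1$. It is a perfect subnormal subgroup of $\Gamma$ with $U_2/R(U_2)\simeq T$, and it does not centralize $V$. It contains no component of $\Gamma$, for such a component would cover $U_1/V$ and centralize $V$. Hence $U_2$ centralizes $E(\Gamma)$. In particular $V\not\leq E(\Gamma)$, and so $V\cap E(\Gamma)=1$.

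Suppose that $E(\Gamma)\neq1$. Then the claim holds for $\Gamma'=\Gamma/E(\Gamma)$. The image of $U_2$ in $\Gamma'/R(\Gamma')$ is simple and subnormal. So the image of $U_2$ in $\Gamma'$ lies in $Y(\Gamma')=E(\Gamma')R(\Gamma')$, and in fact in $E(\Gamma')$ because it is perfect. It therefore centralizes the image of $V$, which contradicts $V\cap E(\Gamma)=1$.

Thus $E(\Gamma)=1$, and all $a$ components of $U/V$ act non-trivially on $V$. By Lemma~\ref{dimension}, we have $\dim V\geq a\cdot d_p(T)$.

Write $t(\Gamma)=a+b$. Since $\Gamma/Y(\Gamma)$ embeds into $\Out(T)\wr S_a$ and $\Out(T)$ is solvable, $|T|^b$ divides $a!$. By Burnside's theorem, some prime $\ell\geq5$ divides $|T|$, and so $b<a/4$. By Proposition~\ref{step1}, the order of $V$ divides $\fm(T)^{a+b}$. Writing $p^e$ for the $p$-part of $\fm(T)$, we conclude that $e\geq1$ and
\[a\cdot d_p(T)\leq e(a+b)<5ea/4.\]
This contradicts Lemma~\ref{multiplier}.
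\end{proof}

\subsection{Types and enumeration}

Put $E=E(N)$, $R=R(N)$, $Y=Y(N)$, and $X=Y/R\simeq T^a$. Then $Y=ER$ by Proposition~\ref{step2}, so $E$ is $T$-semisimple of length $a$. Put $b=n-a$, and write $G=\wt G/W$ with $\wt G=\wt T^n$.

The group $X$ is a direct product of chief factors. By (\ref{inner}), we may write $X=X_1\times X_2$ with $X_1$ and $X_2$ both $\Delta$-invariant, where $\ff(G)$ induces inner automorphisms on $X_1$ and $\fh(G)$ does so on $X_2$. Consider
\[\theta:\Delta\longrightarrow\Out(X_1)\times\Out(X_2).\]
It maps $\fh(G)$ into the first factor and $\ff(G)$ into the second. By (\ref{Delta}), we have $\theta(\Delta)=\theta\fh(G)\times\theta\ff(G)$, and the normal subgroup $\theta(\Inn(N))\simeq N/Y$ projects onto both of these perfect factors. Therefore
\begin{equation}\label{top}
N/Y\simeq\theta(\Inn(N))=\theta(\Delta)=\theta\fh(G)\times\theta\ff(G).
\end{equation}
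In particular, $N/Y$ is $T$-semisimple of length $b$.

It follows that $Y(N/E)=N/E$. By Proposition~\ref{step2}, the quotient of $N/E$ by $E(N/E)$ is solvable, and by Proposition~\ref{step1} it is trivial. So $N/E$ is semisimple, and its solvable normal subgroup $Y/E$ is central.

\begin{proof}[Proof of Theorem~\ref{thmA}(b)]
Let $C$ be the kernel of $\Delta$ on $X$. By (\ref{top}), we have $\Delta=\Inn(N)C$. The group $C$ is trivial on $E/Z(E)\simeq X$, and hence on $E$. It is trivial on $N/R$, because $X$ has trivial centralizer there. So it is trivial on the perfect group $N/E$ modulo its center, and hence on $N/E$. It follows that $C$ is abelian. But $\Delta/\Inn(N)$ is a quotient of the perfect group $G$. Thus $\Delta=\Inn(N)$, which is the claim.
\end{proof}

We regard $\ff,\fg,\fh$ as maps on $\wt G$. Now $\ff$ lifts to a unique homomorphism $v:\wt G\to N$, and $u(\sigma)=\fg(\sigma)v(\sigma)$ defines a homomorphism lifting $\fh$. Thus
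\begin{equation}\label{uv}
\fg(\sigma)=u(\sigma)v(\sigma)^{-1},\quad\mbox{and}\quad u(\sigma)=v(\sigma)\iff\sigma\in W.
\end{equation}
Since $\fg$ is onto, (\ref{top}) shows that $\sigma\mapsto(\theta\fh(\sigma),\theta\ff(\sigma))$ maps $G$ onto $\theta(\Delta)$, with kernel $G_Y$. Hence no component is non-trivial under both $\theta\fh$ and $\theta\ff$. Write
\[\wt G=G_0\times G_1\times G_2,\]
where $G_1$ and $G_2$ are the products of the components on which $\theta\fh$ and $\theta\ff$, respectively, are non-trivial, and $G_0\simeq\wt T^a$ is the product of the rest. Perfect subgroups of $Y$ lie in $E$, so
\begin{equation}\label{inE}
u(G_0G_2)\leq E\quad\mbox{and}\quad v(G_0G_1)\leq E.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA}(a)]
Write $E=E_1E_2$, where $E_i$ is the product of the components covering $X_i$. The action of $\fh$ on $X_2\simeq E_2/Z(E_2)$ is inner, so it lifts to a homomorphism $u':\wt G\to E_2$. Then $u_1(\sigma)=u'(\sigma)^{-1}u(\sigma)$ centralizes $E_2$, and hence $u_1$ is a homomorphism. In the same way we get homomorphisms $v':\wt G\to E_1$ and $v_2(\sigma)=v'(\sigma)^{-1}v(\sigma)$, where the image of $v_2$ centralizes $E_1$.

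Put $B_1=u_1(G_1)$ and $B_2=v_2(G_2)$. These perfect groups map onto the two direct factors in (\ref{top}). Since $N/E$ is perfect and $Y/E$ is central in it, their images in $N/E$ commute and generate $N/E$. In particular, $[B_1,B_2]\leq E$. As $B_1$ is perfect and centralizes $E/E_1$, we get $[B_1,B_2]\leq E_1$. As $B_2$ is perfect and centralizes $E_1$, we then get $[B_1,B_2]=1$. So $B=B_1B_2$ is a quotient of $G_1\times G_2$. It is $T$-semisimple of length $b$, and $N=EB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(c)]
Suppose that $b\geq1$. By Lemma~\ref{Out}, some component of $N/Y$ permutes the $a$ factors of $X$ non-trivially. A proper subgroup of this component has proper image in $T$, so $a\geq\mu(T)$ and $n>\mu(T)$. Hence $N=E$ is semisimple whenever $n\leq\mu(T)$.

It remains to count the structures of semisimple type. By Section~\ref{sec crossed}, they are equal in number to the isomorphism classes of triples $(N,\ff,\fg)$ with $N$ semisimple. Such an $N$ is $T$-semisimple of length $n$, so there are $|\Aut(T^n)|$ surjective homomorphisms $\kappa:\wt G\to N$. A triple has no non-trivial automorphism, as $\fg$ is bijective. So it gives rise to $|\Aut(T^n)|$ isomorphism classes of quadruples $(N,\ff,\fg,\kappa)$.

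Given a quadruple, lift $u$ and $v$ through $\kappa$ to endomorphisms $\wt u$ and $\wt v$ of $\wt G$. Since $\fg$ is onto, they induce a fixed point free pair on $T^n$. By Lemma~\ref{tree}, the map $\wt\fg(\sigma)=\wt u(\sigma)\wt v(\sigma)^{-1}$ is bijective, and (\ref{uv}) gives $\ker\kappa=\wt\fg(W)$. So the pair on $T^n$ determines the quadruple up to isomorphism.

Conversely, take a fixed point free pair on $T^n$, and define $\wt u,\wt v,\wt\fg$ from its lifts. The bijection $\wt\fg$ restricts to an automorphism of $Z(\wt G)$. Put $N=\wt G/\wt\fg(W)$. Then $\conj\circ\wt v$ and $\wt\fg$ induce maps $\ff$ and $\fg$ on $G$, which form a quadruple with the quotient map $\kappa$.

Thus the quadruples correspond to the fixed point free pairs on $T^n$, and the number that we seek does not depend on $W$. For $W=Z(\wt G)$ it equals $e(T^n,T^n)$, which is given by Theorem~\ref{old2}.
\end{proof}

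\begin{proof}[Proof of Theorem~\ref{thmB}]
If $N=Q^a\rtimes Q^b$, then $\lambda(Q^a)\rho(Q^b)$ is a regular subgroup of $\Hol(N)$ isomorphic to $Q^{a+b}$. This is the usual construction from an exact factorization; see \cite{BC,By15}.

Conversely, let $G=Q^n$ and $e(G,N)\neq0$. Write $Q=\wt T/Z_0$, so that $W=Z_0^n$. By hypothesis, $Z_0$ is invariant under $\Aut(\wt T)$. Hence every homomorphism $\wt T^j\to\wt T^a$ maps $Z_0^j$ into $Z_0^a$.

By (\ref{inE}), the restrictions of $u$ and $v$ to $G_0\simeq\wt T^a$ lift to maps $\wt u,\wt v$ into the universal cover $\wt T^a$ of $E$. The image of $G_0$ in $G$ is $G_Y^*$, which is transitive on $X$ by Lemma~\ref{descent}. So Lemma~\ref{tree} shows that $\sigma\mapsto\wt u(\sigma)\wt v(\sigma)^{-1}$ is bijective. It maps $Z_0^a$ into $Z_0^a$, hence onto $Z_0^a$. By (\ref{uv}), the subgroup $Z_0^a$ then has trivial image in $E$. Thus $E$ is a quotient of $Q^a$, and every homomorphism $\wt T^j\to E$ kills $Z_0^j$.

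This applies to $u'$, $v'$, $v|_{G_1}$, and $u|_{G_2}$. Since $u=v$ on $W$, it follows that $u_1$ kills $W\cap G_1$ and $v_2$ kills $W\cap G_2$. So $B$ is a quotient of $Q^b$. As $N=EB$ has order $|Q|^{a+b}$, we must have $E\simeq Q^a$, $B\simeq Q^b$, and $E\cap B=1$.

If $n\leq\mu(T)$, then $b=0$ and $N\simeq Q^n$. If $n>\mu(T)$, let $Q$ act on $Q^{n-1}$ by permuting $\mu(T)$ of the factors transitively. Then $Q^{n-1}\rtimes Q$ is a type. It has a non-normal component, so it is not isomorphic to $Q^n$.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}

In this section, $G$ is arbitrary and $(\ff,\fg)$ is as in Section~\ref{sec crossed}.

\subsection{Solvable types}

Suppose for contradiction that $N$ is solvable and that $G$ has a component. Let $E$ be the product of its conjugates, say $k$ in number. For admissible $M$, the orbits of $E$ on $N/M$ have a common length $w(M)$.

Along a chief series, $w$ increases from $1$ to $|E|$. Each step multiplies it by a prime power, namely the length of the orbits of $E\cap G_M$ on the chief factor $M/M'$. At the first step where $w$ increases, we have $E\leq G_M$ and $E$ acts non-trivially on $M/M'$. So Proposition~\ref{affine} gives $E/Z(E)\simeq\PSL_2(7)^k$, and $Z(E)$ is a $2$-group.

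It follows that for some admissible $M$, exactly one of the primes $3$ and $7$ divides $w(M)$. Call that prime $s$, call the other $r$, and put $\Gamma=N/M$.

\begin{lem}\label{faithful}
Some chief factor $V$ of $\Gamma$ is an $s$-group on which the kernel of the action of $E$ via $\ff$ lies in $Z(E)$.
\end{lem}

\begin{proof}
Such a kernel is normal in $G$, so it is central in $E$ or equal to $E$. Assume that $\ff(E)$ is trivial on all chief factors of $s$-power order. Put $\Gamma'=\Gamma/O_{s'}(\Gamma)$. Being perfect, $\ff(E)$ is trivial on $O_s(\Gamma')$. This subgroup contains its centralizer, so $\ff(E)$ is trivial on $\Gamma'$. Then $\fg$ induces a homomorphism $E\to\Gamma'$, which is trivial because $\Gamma'$ is solvable. Hence $E$ is a normal subgroup of the stabilizer of the subset $O_{s'}(\Gamma)$. That stabilizer is transitive on this subset, so $w(M)$ divides $|O_{s'}(\Gamma)|$, a contradiction.
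\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(a)]
Since $r\nmid w(M)$, some Sylow $r$-subgroup $P\simeq(\bZ/r\bZ)^k$ of $E$ fixes the identity of $\Gamma$ under $*$. Its fixed points then form the subgroup $C=C_\Gamma(\ff(P))$.

Write $n_r(\cdot)$ for the number of Sylow $r$-subgroups. On an $E$-orbit with point stabilizer $E_x$, the proportion of points fixed by $P$ is $n_r(E_x)/n_r(E)$. All the $E_x$ are conjugate in $G$, so this proportion is the same on every orbit. Hence $[\Gamma:C]$ divides $n_r(E)$. Also $[V:C_V(\ff(P))]$ divides $[\Gamma:C]$, and $P$ is faithful on $V$ by Lemma~\ref{faithful}.

If $r=7$, then $n_r(E)=8^k$ and $V$ is a $3$-group. So $P$ centralizes $V$, which is absurd.

If $r=3$, then $n_r(E)=28^k$ and $V$ is a sum of one-dimensional characters of $P$ over $\bF_7$. These characters generate the dual group of $P$. They are closed under inversion, because some element of $E$ inverts $P$. So at least $2k$ of them are non-trivial, and $7^{2k}$ divides $28^k$. This is the desired contradiction.
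\end{proof}

\subsection{Non-perfect types}

\begin{proof}[Proof of Theorem~\ref{thmC}(b)]
If $N$ is not perfect, then it has an abelian chief factor of the form $N/M$. The semisimple group $G$ is transitive on it, so some component acts non-trivially. By Proposition~\ref{affine}, the group $G$ has a quotient $\PSL_2(7)$.
\end{proof}

It remains to construct the example. The group $T=\PSL_2(7)$ has a transitive affine action $(\sigma,x)\mapsto\sigma\cdot x$ on $\bF_2^3$, with stabilizers of order $21$; see \cite{By24} or \cite[Section 2]{DFT}. Its action on the $21$ cosets of a Sylow $2$-subgroup gives an embedding $\iota:T\to A_{21}$. Regard $A_{20}$ as a point stabilizer in $A_{21}$, and let $T\times A_{20}$ act on $N=\bF_2^3\times A_{21}$ by
\[(\sigma,\tau):(x,y)\longmapsto(\sigma\cdot x,\ \iota(\sigma)\,y\,\tau^{-1}).\]
These maps lie in $\Hol(N)$. If $(\sigma,\tau)$ fixes $(0,1)$, then $\sigma$ has odd order. Also $\iota(\sigma)=\tau$ fixes a coset, so $\sigma$ has $2$-power order. Hence $\sigma=1$ and $\tau=1$. Since $168\cdot|A_{20}|=8\cdot|A_{21}|$, the action is regular.

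The linear part of the action of $T$ on $Z(N)=\bF_2^3$ is non-trivial, so this regular subgroup does not lie in $\lambda(N)\rho(N)$. The proof of Theorem~\ref{thmC} is complete. \qed

\end{document}
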